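# A short proof that the pruning process is continuous in its initial tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löhr, Voisin and Winter proved that the law of the pruning process on bi-measure ℝ-trees depends continuously on its initial distribution. We give a short, self-contained proof that uses no tightness argument and no Markov process theory. The Glivenko–Cantelli theorem reduces the problem to finitely many exponential clocks, which we couple directly. The proof also gives more: the processes can be coupled to be uniformly close on bounded time intervals, with no time change.

## 1. Introduction

A bi-measure ℝ-tree carries a sampling measure $\mu$ and a pruning measure $\nu$. In the pruning process, cuts fall at rate $\nu$, and each cut removes the subtree above it. Let $E$ be the space of bi-measure ℝ-trees with the leaf-sampling weak vague (LWV) topology. Let $D(E)$ be the space of càdlàg paths $[0,\infty)\to E$ with the Skorokhod $J_1$ topology. Section 2 gives the definitions.

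**Theorem 1** (Löhr, Voisin and Winter [LVW, Theorem 3.6]). *The law of the pruning process on $D(E)$ depends continuously on its initial distribution, for the weak topologies on both sides.*

### Previous work

The only proof of Theorem 1 that I know is the original one. It has four stages.

1. Samples are shown to converge in an auxiliary "subtree Gromov-weak" topology, using the Gromov–Prohorov metric and maps between finite trees [LVW, Lemma 2.10, Proposition 2.17].
2. A version of Le Cam's theorem gives a convergence determining class on $E$ [LVW, Proposition 2.23].
3. The Markov and Feller properties are proved. They give finite-dimensional convergence [LVW, Lemma 3.3, Proposition 3.4].
4. Tightness of real-valued functionals comes from the generator of a strongly continuous semigroup and the martingale criterion [EK, Theorem 3.9.4]. A theorem of Blount and Kouritzin [BK] transfers the convergence to $D(E)$ [LVW, Lemma 3.5, Theorem 3.6].

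Berzunza Ojeda and Winter [BW] apply Theorem 1 to stable Galton–Watson trees. He and Winkel [HW] prove invariance principles for pruned Galton–Watson forests in a different topology. Berzunza Ojeda, Holmgren and Janson [BHJ] derive from Aldous's criterion a simple tightness test for the ranked masses of a fragmentation.

### What is new

We deduce Theorem 1 from the following stronger statement, which we prove directly.

**Theorem 2.** *There is a metric $d\le 1$ generating the LWV topology with the following property. Let $x_N\to x$ in $E$, and let $L,\varepsilon>0$. For all large $N$, the pruning processes $X^N$ and $X$ started at $x_N$ and $x$ can be coupled so that*
$$\mathbb E\sup_{t\le L}d(X^N_t,X_t)<\varepsilon .$$

The key observation is that, **given the cuts, each coordinate of the pruning process is a weighted survival function in $t$**. The Glivenko–Cantelli bound does not depend on the distribution. A finite sample therefore approximates the whole path, uniformly in time and uniformly over trees of bounded mass. Such a sample sees the cuts only through finitely many exponential clocks, and clocks with close rates can be made to agree on $[0,L]$ with high probability.

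This removes stages 2–4. The Feller property becomes a consequence, since Theorem 2 gives $X^N_t\Rightarrow X_t$ for every $t$. Stage 1 is replaced by a short computation. No result of [LVW] is used.

Several ideas are borrowed. Describing a tree by sampled subtrees goes back to Aldous [Al]. Following the cuts on sampled subtrees is familiar from [AP, ABH], and [HW] approximates a pruning process uniformly in time by pruning a discrete subtree. Our coordinates are variants of the test functions of [LVW]. Step 2 below uses an idea from their Lemma 2.10: combine a one-sided inequality with convergence of expectations.

### Textbook facts used

We use the Stone–Weierstrass and portmanteau theorems, Skorokhod's representation theorem in $\mathbb R^q$, regular conditional distributions, and the following two facts.

**(GC)** There are constants $\kappa_n\to0$ such that, for i.i.d. variables $\xi_b$ with *any* law on $[0,\infty]$,
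$$\mathbb E\sup_{t\ge0}\Big|\frac1n\sum_{b=1}^n\mathbf 1\{\xi_b>t\}-\mathbb P(\xi_1>t)\Big|\le\kappa_n .$$
For uniform variables this is the Glivenko–Cantelli theorem. The quantile transformation gives the general case.

**(Sk)** Let $(E,d)$ be a separable metric space with $d\le1$. The Skorokhod topology depends only on the topology of $E$, and its Borel σ-field is generated by the evaluations. It is induced by a metric $d_{\rm Sk}$ satisfying
$$d_{\rm Sk}(z,z')\le e^{-L}+\sup_{t\le L}d(z_t,z'_t)\qquad(L>0).$$
See [EK, Chapter 3]. The inequality comes from taking the identity time change in the definition of $d_{\rm Sk}$.

## 2. Definitions

We follow [LVW]. Section 5 checks some harmless differences of wording.

A *bi-measure tree* $x=(T,\mu,\nu)$ consists of a complete separable ℝ-tree $T$ with metric $r$ and root $\rho$, a finite Borel measure $\mu$, and a σ-finite Borel measure $\nu$ with $\nu([\rho,u])<\infty$ for $\mu$-a.e. $u$. Write $m=\mu(T)$. A *sample* is a list of independent points with law $\mu/m$.

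For $\mathbf u=(u_1,\dots,u_k)$, put
$$\langle\mathbf u\rangle=\bigcup_{i}[\rho,u_i],\qquad \tau(\mathbf u)=\big(\langle\mathbf u\rangle,\mathbf u,\nu|_{\langle\mathbf u\rangle}\big).$$
Since $T$ is a tree, the distance from a point $v$ to the compact set $\langle\mathbf u\rangle$ is
$$r(v,\langle\mathbf u\rangle)=\tfrac12\min_i\big(r(\rho,v)+r(v,u_i)-r(\rho,u_i)\big).\tag{1}$$
In particular $\{(v,\mathbf u):v\in\langle\mathbf u\rangle\}$ is closed. Together with Fubini's theorem, this gives the measurability in $\mathbf u$ needed below.

For a.e. $\mathbf u$, the tree $\tau(\mathbf u)$ belongs to the space $\mathbb H_k$ of rooted ℝ-trees with $k$ marked points and a finite measure. The *pointed Gromov-weak topology* on $\mathbb H_k$ is generated by the *polynomials*
$$\Phi(S,\mathbf u,\sigma)=\int_{S^l}\varphi\big(R(\rho,\mathbf u,\mathbf v)\big)\,\sigma^{\otimes l}(d\mathbf v),\qquad l\ge0.\tag{2}$$
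Here $R$ is the matrix of pairwise distances and $\varphi$ is bounded and continuous. We may and do take $\varphi\ge0$ throughout.

Given an infinite sample $U_1,U_2,\dots$, define a finite measure on $\prod_k\mathbb H_k$ by
$$\varpi^x=m\cdot\operatorname{Law}\big(\tau(U_1),\tau(U_1,U_2),\dots\big),$$
with $\varpi^x=0$ if $m=0$. The *LWV topology* is the topology of weak convergence of $\varpi^x$. We identify points that these topologies do not distinguish, and $E$ is the resulting space of bi-measure trees.

Let $\pi$ be a Poisson measure on $[0,\infty)\times T$ with intensity $dt\otimes\nu$. The *pruning process* started at $x$ is
$$X_t=(T,\mu|_{T_t},\nu|_{T_t}),\qquad T_t=\{u:\pi([0,t]\times[\rho,u])=0\}.$$
For a Borel set $S\subseteq T$, let $\theta(S)=\inf\{t:\pi([0,t]\times S)>0\}$ be the time of the first cut in $S$.

## 3. Coordinates

The weak topology on finite measures on a Euclidean space is generated by countably many nonnegative test functions. So countably many polynomials $\Phi$ generate the topology of each $\mathbb H_k$, and the corresponding functions $e^{-\Phi}$ embed $\prod_k\mathbb H_k$ in $[0,1]^{\mathbb N}$. By Stone–Weierstrass, the monomials in the coordinates determine weak convergence of probability measures on this cube. By the portmanteau theorem, they do so on any subspace of it.

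List these monomials as $f_1,f_2,\dots$, inserting copies of the constant $1$ so that $f_1=1$ and $f_j$ depends only on the factors $\mathbb H_1,\dots,\mathbb H_j$. For $\mathbf u\in T^j$, write $f_j(\mathbf u)$ for $f_j(\tau(u_1),\dots,\tau(u_1,\dots,u_j))$, and set
$$\Psi_j(x)=\int_{T^j}f_j(\mathbf u)\,\mu^{\otimes j}(d\mathbf u)=m^{j-1}\int f_j\,d\varpi^x .$$
Then $\Psi_1=m$ and $0\le\Psi_j\le m^j$. Moreover, $x_N\to x$ if and only if $\Psi_j(x_N)\to\Psi_j(x)$ for every $j$. (If $m=0$, both statements say that $m_N\to0$.) We therefore identify $x$ with $(\Psi_j(x))_j\in\mathbb R^{\mathbb N}$ and use the metric
$$d(z,z')=\sum_{j\ge1}2^{-j}\big(1\wedge|z(j)-z'(j)|\big).$$

If $\mathbf u\in T_t^j$, then $\langle\mathbf u\rangle\subseteq T_t$, so pruning has not changed $f_j(\mathbf u)$. By Fubini's theorem, almost surely, for a.e. $\mathbf u$ only finitely many cuts fall on $\langle\mathbf u\rangle$ in each bounded time interval. For such $\mathbf u$, the condition $\mathbf u\in T_t^j$ is equivalent to $\theta(\langle\mathbf u\rangle)>t$. Hence, almost surely, for all $j$ and $t$,
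$$\Psi_j(X_t)=\int_{T^j}f_j(\mathbf u)\,\mathbf 1\{\theta(\langle\mathbf u\rangle)>t\}\,\mu^{\otimes j}(d\mathbf u).\tag{3}$$
By dominated convergence, $X$ is right-continuous, and its left limit at $t$ is the tree pruned by the cuts strictly before $t$. Thus $X$ is a random element of $D(E)$.

## 4. Proofs of the theorems

Fix $x_N\to x$ and $L,\varepsilon>0$. Objects attached to $x_N$ carry an index $N$.

If $m=0$, then $\sup_t d(X^N_t,X_t)\le m_N\to0$ in any coupling. So assume that $m$ and all $m_N$ lie in $(0,K]$. From the definition of the topology we need only that
$$m_N\to m,\qquad \tau(U^N_1,\dots,U^N_k)\Rightarrow\tau(U_1,\dots,U_k)\quad\text{for each }k.\tag{4}$$

Choose $n$ so large that
$$\delta:=2^{-n}+\sum_{j\ge1}2^{-j}(1\wedge K^j\kappa_n)<\varepsilon/3 .$$

### Step 1. A finite sample approximates the whole path

For $1\le b,j\le n$, take a sample $\mathbf U_{bj}$ of $j$ points. Take these samples independent of each other and of $\pi$. Put
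$$S_{bj}=\langle\mathbf U_{bj}\rangle,\qquad W_{bj}=m^jf_j(\mathbf U_{bj}).$$
The empirical version of (3) is the $\mathbb R^{\mathbb N}$-valued process
$$Z_t(j)=\frac1n\sum_{b=1}^nW_{bj}\,\mathbf 1\{\theta(S_{bj})>t\}\quad(j\le n),\qquad Z_t(j)=0\quad(j>n).$$

Fix $j\le n$ and condition on $\pi$. The $n$ pairs $(W_{bj},\theta(S_{bj}))$ are then i.i.d., and $Z_t(j)$ has mean $\Psi_j(X_t)$ by (3). Let $\xi^s_b$ equal $\theta(S_{bj})$ if $W_{bj}>s$, and $0$ otherwise. For $t\ge0$,
$$W_{bj}\,\mathbf 1\{\theta(S_{bj})>t\}=\int_0^{m^j}\mathbf 1\{\xi_b^s>t\}\,ds .$$
Applying (GC) for each $s$ and integrating gives
$$\mathbb E\sup_{t\ge0}|Z_t(j)-\Psi_j(X_t)|\le m^j\kappa_n.$$
The same argument applies to each $x_N$. Summing over $j$, we get
$$\mathbb E\sup_{t\ge0}d(X_t,Z_t)\le\delta,\qquad \mathbb E\sup_{t\ge0}d(X^N_t,Z^N_t)\le\delta .\tag{5}$$

### Step 2. The weights and rates seen by the sample converge

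Write $\alpha=(b,j)$, and split $\bigcup_\alpha S_\alpha$ into the cells of its Venn diagram. That is, for each nonempty $J\subseteq\{1,\dots,n\}^2$ let
$$C_J=\bigcap_{\alpha\in J}S_\alpha\setminus\bigcup_{\alpha\notin J}S_\alpha,\qquad A_J=\nu(C_J).$$
The vectors $W=(W_\alpha)$ and $A=(A_J)$ are almost surely finite, and their dimensions depend only on $n$. We claim that
$$(W^N,A^N)\Rightarrow(W,A).\tag{6}$$

Let $\mathbf U$ list all the sampled points. Consider variables of the form $Q=\Phi(\tau(\mathbf U'))$, where $\mathbf U'$ is a fixed sublist of $\mathbf U$ and $\Phi$ is a polynomial (2). Each $f_j(\mathbf U_{bj})$ is a finite product of variables $e^{-Q}$. By inclusion–exclusion,
$$A_J=\sum_{I\subseteq J}(-1)^{|I|+1}\,\nu\Big(\bigcup_{\alpha\in I\cup J^c}S_\alpha\Big),$$
which is a linear combination of variables $Q$ with $l=1$ and $\varphi=1$. Since $m_N\to m$, it suffices to show that any finitely many variables $Q^N$ converge jointly in law to the corresponding $Q$.

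Each $Q^N$ converges on its own by (4), because $\mathbf U'$ is itself a sample. For joint convergence, define for $\lambda>0$
$$Q_\lambda=\int_{\langle\mathbf U\rangle^l}\varphi\big(R(\rho,\mathbf U',\mathbf v)\big)\exp\Big(-\lambda\sum_{i=1}^l r(v_i,\langle\mathbf U'\rangle)\Big)\,\nu^{\otimes l}(d\mathbf v).$$
By (1), every $Q_\lambda$ is a polynomial of the single tree $\tau(\mathbf U)$. So for fixed $\lambda$ the variables $Q^N_\lambda$ converge jointly, again by (4). Also, in every tree, $Q_\lambda\downarrow Q$ as $\lambda\to\infty$. Therefore
$$\mathbb E\big|e^{-Q^N}-e^{-Q_\lambda^N}\big|=\mathbb E e^{-Q^N}-\mathbb E e^{-Q_\lambda^N}\ \xrightarrow[N\to\infty]{}\ \mathbb E\big|e^{-Q}-e^{-Q_\lambda}\big|\ \xrightarrow[\lambda\to\infty]{}\ 0 .$$
Testing against Lipschitz functions shows that the variables $e^{-Q^N}$ converge jointly. Each $Q$ is finite, so the $Q^N$ also converge jointly. This proves (6).

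### Step 3. Couple the clocks

Given the sample, the times $\theta(C_J)$ are independent exponential variables with rates $A_J$, because the cells are disjoint. (Rate $0$ means time $\infty$.) Since
$$\theta(S_\alpha)=\min_{J\ni\alpha}\theta(C_J),$$
the process $Z$ is a function of $W$ and these clocks.

By (6) and Skorokhod's representation theorem, realise $(W^N,A^N)\to(W,A)$ almost surely. Independently, take independent unit-rate Poisson processes $P_J$ on $[0,\infty)^2$, and let $e_J(a)$ be the first $t$ for which $P_J$ has a point in $[0,t]\times[0,a]$. Use $e_J(A^N_J)$ as the clocks of $Z^N$, and $e_J(A_J)$ as the clocks of $Z$. This gives both processes their correct laws.

Suppose that no $P_J$ has a point with time in $[0,L]$ and height between $A_J$ and $A^N_J$. Then all the indicators in $Z^N_t$ and $Z_t$ agree for $t\le L$, so $d(Z^N_t,Z_t)\le\|W^N-W\|_1$ for these $t$. Given the weights and rates, the supposition fails with probability at most $L\|A^N-A\|_1$. Hence
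$$\mathbb E\sup_{t\le L}d(Z^N_t,Z_t)\le\mathbb E\Big[1\wedge\big(\|W^N-W\|_1+L\|A^N-A\|_1\big)\Big]\longrightarrow0 .\tag{7}$$

Finally, draw $\pi$ from its conditional law given the weights and clocks of $Z$, and likewise for $\pi^N$. These conditional laws exist because each Poisson measure can be generated from a sequence of uniform variables. The pairs $(X,Z)$ and $(X^N,Z^N)$ keep their laws, so (5) and (7) hold on one probability space. The triangle inequality gives
$$\mathbb E\sup_{t\le L}d(X^N_t,X_t)\le2\delta+o(1)<\varepsilon$$
for large $N$. This proves Theorem 2. ∎

### Proof of Theorem 1

Let $P_x$ be the law on $D(E)$ of the process started at $x$, and let $x_N\to x$. By Theorem 2 and (Sk), every bounded function $F$ that is $1$-Lipschitz for $d_{\rm Sk}$ satisfies
$$\limsup_N\Big|\int F\,dP_{x_N}-\int F\,dP_x\Big|\le e^{-L}+\varepsilon$$
for all $L,\varepsilon>0$. By the portmanteau theorem, $P_{x_N}\Rightarrow P_x$.

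Thus, for each $F\in C_b(D(E))$, the function $G(x)=\int F\,dP_x$ is bounded and continuous on $E$. Under the initial distribution $\eta$ we have $\mathbb E F(X)=\int G\,d\eta$, which is weakly continuous in $\eta$. ∎

## 5. Remarks

**The finite horizon in Theorem 2 is necessary.** Take $T=[0,1]$ rooted at $0$, let $\mu=\delta_1$, and let $\nu_N$ be Lebesgue measure divided by $N$. Then $x_N\to(T,\delta_1,0)$. The limit process is constant, while each $X^N$ eventually has mass zero. So $\sup_{t\ge0}d(X^N_t,X_t)\ge1/2$ almost surely in every coupling.

**Comparison of conventions.** Section 2 differs in wording from [LVW] in four places. None of them restricts Theorem 1.

1. We take $T$ complete and separable. Only the subtree spanned by $\operatorname{supp}\mu$ matters. It is separable in [LVW] and can be completed. For the same reason, we may keep the ambient tree $T$ after pruning.

2. In [LVW], $\nu$ is normalised to vanish on the *$\mu$-leaves*. These are the points of $\operatorname{supp}\mu$ that are not atoms of $\mu$ and lie on no arc $[\rho,u)$ with $u\in\operatorname{supp}\mu$. For $u\in\operatorname{supp}\mu$, the only possible $\mu$-leaf on $[\rho,u]$ is $u$ itself. The $\mu$-leaves that are atoms of $\nu$ form a countable, hence $\mu$-null, set. So the normalisation leaves $\tau(\mathbf u)$ unchanged for a.e. $\mathbf u$, and it changes neither $\varpi^x$ nor the law of the process (3).

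3. In [LVW], trees are identified up to isomorphism. Isomorphic trees have the same $\varpi^x$, and identifying topologically indistinguishable points does not affect weak convergence on $E$ or on $D(E)$. So their reconstruction theorem is not needed. Our proof works with arbitrary representatives, and applying it to a constant sequence shows that $P_x$ depends only on $\varpi^x$.

4. The topology of $\mathbb H_k$ can also be described by the law of the infinite sampled distance matrix, weighted by the total mass. Taking finite-dimensional marginals shows that this amounts to using (2) with $l\ge1$ only, which makes a difference only at $\sigma=0$. The proof is the same under either convention, because $Q_\lambda$ has the same degree $l$ as $Q$.
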